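\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}

\title{Near-factorizations and neo-difference sets in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Near-factorization, partitionable graph, strong external difference family, neo-difference set, projective plane, group ring}

\begin{document}

\begin{abstract}
We prove that every finite abelian group with a nontrivial near-factorization is cyclic. This settles an existence problem that goes back to de Caen, Gregory, Hughes, and Kreher (1990). It also determines the abelian groups that carry a partitionable Cayley graph or a strong external difference family with $\lambda=1$. By the same method we show that the three homology groups of a finite projective plane of Lenz--Barlotti class I.4 must be cyclic.
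\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite abelian group, written additively, and let $\Z_v$ denote the cyclic group of order $v$. A pair $(A,B)$ of subsets of $G$ with $|A|=r$ and $|B|=s$ is an \emph{$(r,s)$-near-factorization} of $G$ if every nonzero element of $G$ has exactly one representation $a+b$ with $a\in A$ and $b\in B$, and zero has none. In this case $|G|=rs+1$. The pair $(\{0\},G\setminus\{0\})$ always qualifies, so a near-factorization is called \emph{nontrivial} when $r,s\geq 2$.

Near-factorizations of cyclic groups arose in connection with the strong perfect graph conjecture. Chv\'atal, Graham, Perold, and Whitesides~\cite{CGPW} used them to build partitionable graphs, and Grinstead~\cite{Gr} studied the resulting circulants. They reappeared in cryptography as strong external difference families with $\lambda=1$, which Paterson and Stinson~\cite{PS} related to optimal algebraic manipulation detection codes; see also~\cite{HJN}. There is a companion notion in which zero has exactly two representations instead of none, so that $|G|=rs-1$. Such a pair is a \emph{$1$-overlapped $(r,s)$-factorization}, and it gives a thin Lehman matrix~\cite{SS}.

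The study of near-factorizations in general finite groups began in 1990 with de Caen, Gregory, Hughes, and Kreher~\cite{DGHK}. Cyclic and dihedral groups supply infinitely many examples, and P\^echer~\cite{Pe} found others in nonabelian groups of order $50$. The basic problem left by this work is whether a \emph{noncyclic abelian} group can have a nontrivial near-factorization. Kreher, Martin, and Stinson~\cite{KMS} took it up with new necessary conditions and exhaustive computation. The known results exclude special families of groups and small parameters, and we know of none that decides the general case. We record two of them for comparison.

\begin{prop}\label{known}
Suppose that a finite abelian group $G$ has an $(r,s)$-near-factorization with $r,s\geq2$. Then $G$ is cyclic in each of the following cases.
\begin{enumerate}[\normalfont(i)]
\item \cite{DGHK} $\min\{r,s\}\leq 4$.
\item \cite{KMS} $|G|<200$.
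\end{enumerate}
\end{prop}

Our main result solves the problem for all finite abelian groups.

\begin{theorem}\label{main}
Let $G$ be a finite abelian group, and let $r,s\geq 2$.
\begin{enumerate}[\normalfont(i)]
\item $G$ has an $(r,s)$-near-factorization if and only if $G\cong\Z_{rs+1}$.
\item $G$ has a $1$-overlapped $(r,s)$-factorization if and only if $G\cong\Z_{rs-1}$.
\end{enumerate}
\end{theorem}

A related problem of unique representation comes from finite geometry. Dembowski and Piper~\cite{DP} divided the large abelian collineation groups of a projective plane of order $n$ into types. Low and Schmidt~\cite{LS} recently proved that a group of type (f), which has order $n(n-1)$, forces the plane to be Desarguesian. A group of type (g) has order $(n-1)^2$, fixes the vertices and sides of a triangle, and acts regularly on the points off its sides. Here the corresponding statement is a long-standing conjecture; see~\cite{EM,GJ}. It is closely tied to the existence of finite planes of Lenz--Barlotti class I.4, which are coordinatized by planar neofields in the sense of Hughes~\cite{Hu}.

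Ghinelli and Jungnickel~\cite{GJ} described type (g) in terms of differences. Let $n\geq3$, let $G$ be abelian of order $(n-1)^2$, and let $U_1,U_2,U_3$ be subgroups of order $n-1$, any two of which meet trivially. A subset $D$ of $G$ is a \emph{neo-difference set of order $n$} if the differences of distinct elements of $D$ cover every element outside $U_1\cup U_2\cup U_3$ exactly once and cover nothing else. In a Desarguesian plane each $U_i$ is isomorphic to the multiplicative group of a finite field, so the conjecture predicts that $U_i$ is cyclic. As far as we know, cyclicity had been established only for the Sylow subgroups of $U_i$ at the primes $2$ and $3$; see~\cite{GJ} for the earlier restrictions. Our second result covers all primes.

\begin{theorem}\label{neo}
If an abelian group $G$ contains a neo-difference set of order $n\geq3$, then $U_1$, $U_2$, and $U_3$ are cyclic, and $G\cong\Z_{n-1}\times\Z_{n-1}$.
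\end{theorem}

Both proofs take place in the group algebra over $\fp$, where $p$ is a prime at which the group in question fails to be cyclic. There the sets $A$ and $D$ become units, and their logarithmic derivatives satisfy a linear relation at every group element. Unique representation reduces the sums in this relation to single terms, and so we obtain information on individual elements of the sets. Logarithmic derivatives of units are a classical tool, going back to Kummer's work on cyclotomic fields.

The paper is arranged as follows. Section~\ref{prelim} contains the group ring lemmas and a normal form for neo-difference sets. Section~\ref{exist} recalls the standard constructions, and Section~\ref{nonexist} rules out the noncyclic groups. In Section~\ref{charac} we deduce Theorems~\ref{main} and~\ref{neo}, apply them to graphs, difference families, and planes, and describe what remains open. The proofs of the two theorems use no cited results and no computation.

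\section{Preliminaries}\label{prelim}

We write the elements of the group rings $\Z[G]$ and $\fp[G]$ as
$$F=\sum_{g\in G}F(g)z^g,\qquad\text{where } z^gz^h=z^{g+h}\text{ and } z^0=1,$$
and we put $F^-=\sum_g F(g)z^{-g}$. A subset $S$ of $G$ is identified with $\sum_{g\in S}z^g$. For a subgroup $U$ of $G$, we have $U^2=|U|\,U$ and
\begin{equation}\label{coset}
(UF)(g)=\sum_{h\in g+U}F(h).
\end{equation}
In this notation, near-factorizations and $1$-overlapped factorizations are the pairs of subsets that satisfy
\begin{equation}\label{AB}
AB=G+\varepsilon
\end{equation}
in $\Z[G]$, with $\varepsilon=-1$ and $\varepsilon=1$, respectively.

\begin{lemma}\label{unit}
Let $p$ be a prime, and let $V_1,\dots,V_m$ be subgroups of $G$ whose orders are divisible by $p$. If $c,c_1,\dots,c_m\in\fp$ and $c\neq0$, then every divisor of $c+c_1V_1+\cdots+c_mV_m$ in $\fp[G]$ is a unit.
\end{lemma}

\begin{proof}
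We have $V_i^2=0$ in the commutative ring $\fp[G]$, so $c_1V_1+\cdots+c_mV_m$ is nilpotent. Adding a nonzero scalar gives a unit, and every divisor of a unit is a unit.
\end{proof}

For a homomorphism $\alpha\colon G\to\fp$, define a linear map $\partial_\alpha$ on $\fp[G]$ by
$$\partial_\alpha F=\sum_{g\in G}\alpha(g)F(g)z^g.$$
Since $\alpha(g+h)=\alpha(g)+\alpha(h)$, the product rule $\partial_\alpha(EF)=(\partial_\alpha E)F+E\,\partial_\alpha F$ holds. Any two of these maps commute. The next lemma is our main tool.

\begin{lemma}\label{log}
Let $F$ be a unit of $\fp[G]$, and let $\alpha,\beta\colon G\to\fp$ be homomorphisms. Put $L_\alpha=F^{-1}\partial_\alpha F$ and $L_\beta=F^{-1}\partial_\beta F$.
\begin{enumerate}[\normalfont(i)]
\item For every $g\in G$, we have $\alpha(g)L_\beta(g)=\beta(g)L_\alpha(g)$.
\item If $\sum_{g}\alpha(g)F(g)=0$, then $GL_\alpha=0$.
\end{enumerate}
\end{lemma}

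\begin{proof}
\begin{enumerate}[\normalfont(i)]
\item Applying $\partial_\alpha$ to $FF^{-1}=1$ gives $\partial_\alpha(F^{-1})=-F^{-2}\partial_\alpha F$. Hence
$$\partial_\alpha L_\beta=F^{-1}\partial_\alpha\partial_\beta F-F^{-2}(\partial_\alpha F)(\partial_\beta F).$$
The right side is symmetric in $\alpha$ and $\beta$, so $\partial_\alpha L_\beta=\partial_\beta L_\alpha$. Now compare the coefficients of $z^g$.
\item By~\eqref{coset} with $U=G$, the hypothesis says that $G\,\partial_\alpha F=0$. Multiply by $F^{-1}$.\qedhere
\end{enumerate}
\end{proof}

We also need coordinates for neo-difference sets. The following normalization is standard; compare~\cite{GJ}.

\begin{lemma}\label{normal}
Let $D$ be a neo-difference set of order $n\geq3$ in an abelian group $G$. Then $|D|=n-2$ and
\begin{equation}\label{DD}
DD^-=n+G-U_1-U_2-U_3.
\end{equation}
Moreover, we may identify $G$ with $X\times X$, where $X\cong U_1\cong U_2\cong U_3$, and replace $D$ by a translate, so that the following hold.
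\begin{enumerate}[\normalfont(i)]
\item $U_i$ is the kernel of $\rho_i\colon G\to X$, where
$$\rho_1(x,y)=y,\qquad \rho_2(x,y)=x,\qquad \rho_3(x,y)=x-y.$$
\item $\rho_i$ maps $D$ bijectively onto $X\setminus\{c_i\}$, where $c_1=c_2=0$ and $c_3=\theta:=\sum_{x\in X}x$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $(n-2)(n-3)$ elements outside $U_1\cup U_2\cup U_3$, so $|D|=n-2$. (When $n=3$, we take $D$ to be nonempty by convention.) Equation~\eqref{DD} then restates the definition.

Comparing orders gives $G=U_1\oplus U_2$. Since $U_3$ meets both summands trivially and has the same order as each, it is the graph of an isomorphism $U_1\to U_2$. Identifying $U_2$ with $X=U_1$ through this isomorphism gives (i).

No nonzero element of $U_i$ is a difference of two elements of $D$, so $\rho_i$ is injective on $D$. As $|D|=|X|-1$, it omits exactly one value $c_i$. After translating $D$ by $(-c_2,-c_1)$, we have $c_1=c_2=0$. Then
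$$\theta-c_3=\sum_{d\in D}\rho_3(d)=\sum_{d\in D}\rho_2(d)-\sum_{d\in D}\rho_1(d)=\theta-\theta=0,$$
which proves (ii).
\end{proof}

\section{Existence results}\label{exist}

The two constructions in this section are well known~\cite{CGPW,Hu}. The first gives one direction of Theorem~\ref{main}, and the second shows that the group in Theorem~\ref{neo} occurs for every prime power $n\geq3$.

\begin{lemma}\label{intervals}
Let $r,s\geq2$, and put $B=\{0,r,2r,\dots,(s-1)r\}$.
\begin{enumerate}[\normalfont(i)]
\item The pair $(\{1,\dots,r\},B)$ is a near-factorization of $\Z_{rs+1}$.
\item The pair $(\{0,\dots,r-1\},B)$ is a $1$-overlapped factorization of $\Z_{rs-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As integers, the sums are $1,\dots,rs$ in (i) and $0,\dots,rs-1$ in (ii), each taken once.
\end{proof}

\begin{lemma}\label{field}
Let $q\geq3$ be a prime power. Then $\{(x,1-x)\colon x\in\fq\setminus\{0,1\}\}$ is a neo-difference set of order $q$ in the multiplicative group $\fq^*\times\fq^*$, relative to the two factors and the diagonal.
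\end{lemma}

\begin{proof}
Let $x,y\in\fq\setminus\{0,1\}$ be distinct, and put $u=x/y$ and $w=(1-x)/(1-y)$. Then $u\neq1$, $w\neq1$, and $u\neq w$. Conversely, given $u,w\in\fq^*$ with these three properties, the equations have the unique solution $y=(1-w)/(u-w)$ and $x=uy$, and neither value is $0$ or $1$.
\end{proof}

\section{Nonexistence results}\label{nonexist}

A finite abelian group is noncyclic exactly when it maps onto $\fp^2$ for some prime $p$. In this section we apply Lemma~\ref{log} to the two coordinates of such a map. We begin with equation~\eqref{AB}.

\begin{lemma}\label{parallel}
Let $A,B\subseteq G$ satisfy $AB=G+\varepsilon$ with $\varepsilon\in\{-1,1\}$. Let $\pi\colon G\to\fp^2$ be a surjective homomorphism such that $\sum_{a\in A}\pi(a)=0$. Then $\pi(a)$ and $\pi(b)$ are linearly dependent for all $a\in A$ and $b\in B$.
\end{lemma}

\begin{proof}
Write $\pi=(\alpha,\beta)$. Since $p$ divides $|G|$, Lemma~\ref{unit} shows that $A$ is a unit of $\fp[G]$. For $\gamma\in\{\alpha,\beta\}$, put $L_\gamma=A^{-1}\partial_\gamma A$. By Lemma~\ref{log}(ii) we have $GL_\gamma=0$, so
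\begin{equation}\label{LA}
\varepsilon L_\gamma=(G+\varepsilon)L_\gamma=B\,\partial_\gamma A=\sum_{a\in A}\sum_{b\in B}\gamma(a)z^{a+b}.
\end{equation}
Fix $a\in A$ and $b\in B$, and let $g=a+b$. If $g=0$, then $\pi(b)=-\pi(a)$ and we are done. If $g\neq0$, then $(a,b)$ is the only pair with sum $g$, and~\eqref{LA} gives
$$L_\alpha(g)=\varepsilon\alpha(a)\qquad\text{and}\qquad L_\beta(g)=\varepsilon\beta(a).$$
By Lemma~\ref{log}(i),
$$\big(\alpha(a)+\alpha(b)\big)\beta(a)=\big(\beta(a)+\beta(b)\big)\alpha(a).$$
Therefore $\alpha(a)\beta(b)-\beta(a)\alpha(b)=0$.
\end{proof}

\begin{prop}\label{cyclicAB}
Let $G$ be a finite abelian group, and let $A,B\subseteq G$ satisfy $AB=G+\varepsilon$ with $\varepsilon\in\{-1,1\}$ and $|A|,|B|\geq2$. Then $G$ is cyclic.
\end{prop}

\begin{proof}
Suppose that there is a surjective homomorphism $\pi\colon G\to\fp^2$, and let $K$ be its kernel. Since $|A||B|=|G|+\varepsilon$, the prime $p$ does not divide $|A|$. Replacing $(A,B)$ by $(A+t,B-t)$ preserves the hypotheses and adds $|A|\pi(t)$ to $\sum_{a\in A}\pi(a)$. So we may assume that this sum is zero.

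We claim that $\pi(A)\neq\{0\}$. For $w\in\fp^2$, the number of pairs $(a,b)\in A\times B$ with $\pi(a+b)=w$ is $|K|$ if $w\neq0$, and $|K|+\varepsilon$ if $w=0$. If $\pi(A)=\{0\}$, then this number also equals $|A|\cdot|B\cap\pi^{-1}(w)|$. Thus $|A|$ divides both $|K|$ and $|K|+\varepsilon$, contrary to $|A|\geq2$. This proves the claim, and the same count shows that $\pi(B)\neq\{0\}$.

Choose $a_0\in A$ and $b_0\in B$ with nonzero images. By Lemma~\ref{parallel}, the vectors $\pi(a_0)$ and $\pi(b_0)$ span the same line $M$ of $\fp^2$. Applying that lemma to the pairs $(a,b_0)$ and $(a_0,b)$, we obtain $\pi(A)\subseteq M$ and $\pi(B)\subseteq M$. Every nonzero element of $G$ is a sum $a+b$, so $\pi(G)\subseteq M$. This contradicts the surjectivity of $\pi$.
\end{proof}

We now turn to neo-difference sets. The three subgroups in~\eqref{DD} contribute extra terms to the logarithmic derivative. At a nonzero element of $U_1$ these are the only terms, and each of them involves at most one element of $D$. The outcome is an analogue of the Steinberg relation between $x$ and $1-x$ in a field.

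\begin{lemma}\label{steinberg}
Let $D\subseteq X\times X$ be a neo-difference set of order $n\geq3$, normalized as in Lemma~\ref{normal}, and let $\pi\colon X\to\fp^2$ be a surjective homomorphism. Then $\pi(\theta)=0$, and $\pi(x)$ and $\pi(y)$ are linearly dependent for every $(x,y)\in D$.
\end{lemma}

\begin{proof}
The fibers of $\pi$ have equal size and the elements of $\fp^2$ add up to zero, so $\pi(\theta)=0$.

Since $p$ divides $|X|=n-1$, equation~\eqref{DD} becomes
\begin{equation}\label{DDp}
DD^-=1+G-U_1-U_2-U_3
\end{equation}
in $\fp[G]$. By Lemma~\ref{unit}, $D$ is a unit. Write $\pi=(\alpha,\beta)$. For $\gamma\in\{\alpha,\beta\}$, let $\tilde\gamma\colon G\to\fp$ be the homomorphism that applies $\gamma$ to the first coordinate, and put
$$E_\gamma=\partial_{\tilde\gamma}D=\sum_{d\in D}\tilde\gamma(d)z^d\qquad\text{and}\qquad L_\gamma=D^{-1}E_\gamma.$$
The first coordinates of the elements of $D$ run through $X\setminus\{0\}$, so $\sum_{d\in D}\tilde\gamma(d)=\gamma(\theta)=0$. Hence $GL_\gamma=0$ by Lemma~\ref{log}(ii). Multiplying~\eqref{DDp} by $L_\gamma$, we obtain
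\begin{equation}\label{LD}
L_\gamma=D^-E_\gamma+U_1L_\gamma+U_2L_\gamma+U_3L_\gamma.
\end{equation}

Next we compute $U_iL_\gamma$. Choose $t_i\in G$ with $\rho_i(t_i)=c_i$. By Lemma~\ref{normal}(ii), we have $U_iD=G-z^{t_i}U_i$. Multiplying by $L_\gamma$ gives $U_iE_\gamma=-z^{t_i}U_iL_\gamma$. By~\eqref{coset}, it follows that for every $g\in G$
\begin{equation}\label{UL}
(U_iL_\gamma)(g)=-(U_iE_\gamma)(g+t_i)=-\sum_{\substack{d\in D\\ \rho_i(d)=\rho_i(g)+c_i}}\tilde\gamma(d).
\end{equation}

Now fix $(x,y)\in D$, and put $u=x-y-\theta$ and $g=(u,0)$. Since $\rho_3$ omits the value $\theta$ on $D$, we have $u\neq0$. Thus $g$ is a nonzero element of $U_1$. It is not a difference of two elements of $D$, so $(D^-E_\gamma)(g)=0$. The three sums in~\eqref{UL} are as follows.
\begin{itemize}
\item For $i=1$, the condition is $\rho_1(d)=0$, and the sum is empty.
\item For $i=2$, the condition is $\rho_2(d)=u$. Exactly one $d\in D$ satisfies it, and $\tilde\gamma(d)=\gamma(u)$.
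\item For $i=3$, the condition is $\rho_3(d)=x-y$. Only $d=(x,y)$ satisfies it, and $\tilde\gamma(d)=\gamma(x)$.
\end{itemize}
By~\eqref{LD}, we get $L_\gamma(g)=-\gamma(u)-\gamma(x)$. As $\tilde\gamma(g)=\gamma(u)$, Lemma~\ref{log}(i) applied to $\tilde\alpha$ and $\tilde\beta$ yields
$$\alpha(u)\big(\beta(u)+\beta(x)\big)=\beta(u)\big(\alpha(u)+\alpha(x)\big),$$
that is, $\alpha(u)\beta(x)=\beta(u)\alpha(x)$. Substituting $\pi(u)=\pi(x)-\pi(y)$, we conclude that $\alpha(x)\beta(y)-\beta(x)\alpha(y)=0$.
\end{proof}

This relation places more elements of $D$ in one subgroup than~\eqref{DD} allows. We show this with the usual character estimate for cyclotomic numbers.

\begin{prop}\label{cyclicX}
Let $D\subseteq X\times X$ be a neo-difference set of order $n\geq3$, normalized as in Lemma~\ref{normal}. Then $X$ is cyclic.
\end{prop}

\begin{proof}
Suppose that there is a surjective homomorphism $\pi=(\alpha,\beta)\colon X\to\fp^2$. Put $N=|X|=n-1$, so that $p^2\leq N$, and let
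$$m=\big|\{(x,y)\in D\colon \alpha(x)=\alpha(y)=0\}\big|.$$

There are $N/p-N/p^2$ elements $x\in X$ with $\alpha(x)=0$ and $\beta(x)\neq0$. Each of them is nonzero, so it is the first coordinate of some $(x,y)\in D$. By Lemma~\ref{steinberg}, $\pi(y)$ is a multiple of $\pi(x)$, so $\alpha(y)=0$. Hence
\begin{equation}\label{lower}
p^2m\geq(p-1)N.
\end{equation}

For an upper bound, let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity. For $j,k\in\fp$, let $\chi_{j,k}(x,y)=\zeta^{j\alpha(x)+k\alpha(y)}$, and extend this character linearly to $\Z[G]$. By orthogonality,
$$p^2m=\sum_{j,k\in\fp}\chi_{j,k}(D).$$
We split the pairs $(j,k)$ into three cases.

\medskip
\underline{Case 1}: $j=k=0$

Here $\chi_{j,k}(D)=|D|=N-1$.

\medskip
\underline{Case 2}: exactly one of $j$, $k$, and $j+k$ is zero

There are $3(p-1)$ such pairs. For each of them, $\chi_{j,k}(g)=\zeta^{t\alpha(\rho_i(g))}$ for some $i\in\{1,2,3\}$ and some $t\in\fp^*$. We have $\alpha(c_i)=0$, because $c_1=c_2=0$ and $\pi(\theta)=0$. By Lemma~\ref{normal}(ii),
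$$\chi_{j,k}(D)=\sum_{w\in X\setminus\{c_i\}}\zeta^{t\alpha(w)}=-1.$$

\medskip
\underline{Case 3}: none of $j$, $k$, and $j+k$ is zero

There are $(p-1)(p-2)$ such pairs. The character is nontrivial on each of $U_1$, $U_2$, $U_3$, and $G$, so~\eqref{DD} gives $|\chi_{j,k}(D)|=\sqrt n$.

\medskip
Adding the three cases, we obtain
$$p^2m\leq N-1-3(p-1)+(p-1)(p-2)\sqrt n.$$
Together with~\eqref{lower}, this implies that
\begin{equation}\label{contra}
(p-2)\big(N-(p-1)\sqrt n\big)\leq-(3p-2)<0.
\end{equation}
On the other hand, $p\leq\sqrt N$ and $\sqrt n\leq\sqrt N+1$, so
$$(p-1)\sqrt n\leq(\sqrt N-1)(\sqrt N+1)<N.$$
The left side of~\eqref{contra} is therefore nonnegative for every prime $p$, a contradiction.
\end{proof}

\section{Characterizations}\label{charac}

We now combine Sections~\ref{exist} and~\ref{nonexist} to obtain the main theorems and their consequences.

\subsection{Near-factorizations}

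\begin{proof}[Proof of Theorem~\ref{main}]
A factorization of either kind satisfies~\eqref{AB}. Hence $|G|=rs-\varepsilon$, and $G$ is cyclic by Proposition~\ref{cyclicAB}. The converse is Lemma~\ref{intervals}.
\end{proof}

The dihedral examples in~\cite{DGHK} show that commutativity is needed. So is uniqueness of representation: in $G=\Z_3\times\Z_3$, the sets $A=\{\pm(1,0),\pm(0,1)\}$ and $B=\{\pm(1,1),\pm(1,-1)\}$ satisfy $AB=2(G-1)$.

\subsection{Partitionable graphs and difference families}

Let $r,s\geq2$. A graph on $rs+1$ vertices is \emph{$(r,s)$-partitionable} if, after any one vertex is deleted, the remaining vertices can be split into $s$ cliques of size $r$, and also into $r$ stable sets of size $s$.

\begin{corollary}\label{graphs}
A finite abelian group $G$ has an $(r,s)$-partitionable Cayley graph if and only if $G\cong\Z_{rs+1}$. In particular, every partitionable Cayley graph of an abelian group is a circulant.
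\end{corollary}

\begin{proof}
Take a clique $A$ of size $r$ and a stable set $S$ of size $s$ in such a graph. Every translate of $S$ is stable, so it meets $A$ at most once. Hence the $rs$ differences $a-t$ with $a\in A$ and $t\in S$ are distinct, and they omit a single element $g$ of $G$. Then $(A-g,-S)$ is an $(r,s)$-near-factorization, and Theorem~\ref{main} applies.

Conversely, consider the Cayley graph of $\Z_{rs+1}$ with connection set $\{\pm1,\dots,\pm(r-1)\}$. Let $(A,B)$ be the pair in Lemma~\ref{intervals}(i). The sets $A+b$ with $b\in B$ are cliques, the sets $a+B$ with $a\in A$ are stable, and each family partitions the nonzero vertices. Translation handles the deletion of any other vertex.
\end{proof}

A \emph{$(v,m,k,\lambda)$-strong external difference family} in an abelian group of order $v$ consists of $m\geq2$ disjoint $k$-subsets $A_1,\dots,A_m$ with the following property. For each $i$, the differences $x-y$ with $x\in A_i$ and $y\in\bigcup_{j\neq i}A_j$ cover every nonzero element exactly $\lambda$ times. For $k=\lambda=1$, the singletons form such a family in every nontrivial group. Paterson and Stinson~\cite{PS} proved that $\lambda=1$ and $k\geq2$ force $m=2$ and $v=k^2+1$. We can now determine the group as well.

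\begin{corollary}\label{sedf}
Let $m,k\geq2$. An abelian group $G$ of order $v$ contains a $(v,m,k,1)$-strong external difference family if and only if $m=2$ and $G\cong\Z_{k^2+1}$.
\end{corollary}

\begin{proof}
Given such a family, we have $m=2$ by~\cite{PS}. Then $(A_1,-A_2)$ is a $(k,k)$-near-factorization, and Theorem~\ref{main} applies. Conversely, if $(A,B)$ is a $(k,k)$-near-factorization of $\Z_{k^2+1}$, then $A$ and $-B$ form the required family.
\end{proof}

\subsection{Projective planes}

Let $P$ be a point and $\ell$ a line not through $P$ in a projective plane of order $n$. The plane is \emph{$(P,\ell)$-transitive} if the group of homologies with center $P$ and axis $\ell$ has order $n-1$. A plane of Lenz--Barlotti class I.4 has this property for each vertex of a triangle and the opposite side. We use the following known correspondence.

\begin{prop}\cite{GJ,KP}\label{dictionary}
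Let $\Pi$ be a finite projective plane of order $n\geq3$.
\begin{enumerate}[\normalfont(i)]
\item An abelian collineation group of $\Pi$ of type {\normalfont(g)} contains a neo-difference set of order $n$. The subgroups $U_i$ are the groups of homologies whose center is a vertex of the fixed triangle and whose axis is the opposite side.
\item If $\Pi$ is $(P,\ell)$-transitive for each vertex $P$ of a triangle and the opposite side $\ell$, then the three homology groups generate an abelian group of type {\normalfont(g)}.
\end{enumerate}
\end{prop}

\begin{corollary}\label{planes}
Let $\Pi$ be a finite projective plane of order $n\geq3$.
\begin{enumerate}[\normalfont(i)]
\item Every abelian collineation group of $\Pi$ of type {\normalfont(g)} is isomorphic to $\Z_{n-1}\times\Z_{n-1}$.
\item If $\Pi$ is $(P,\ell)$-transitive for each vertex $P$ of a triangle and the opposite side $\ell$, then the three homology groups are cyclic.
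\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{neo} and Corollary~\ref{planes}]
By Lemma~\ref{normal}, we have $G\cong X\times X$ and $U_i\cong X$ for each $i$. The group $X$ is cyclic by Proposition~\ref{cyclicX}. This proves the theorem, and the corollary follows from Proposition~\ref{dictionary}.
\end{proof}

\subsection{The cyclic case}

Our theorems identify the groups, but they do not list the subsets that occur in them. Grinstead~\cite{Gr} conjectured that the circulant partitionable graphs arise from the construction in~\cite{CGPW}. Corollary~\ref{graphs} shows that passing from cyclic to abelian groups adds no new graphs, but we do not prove his conjecture. When $G$ is cyclic, any two homomorphisms to $\fp$ are linearly dependent, and Lemma~\ref{log}(i) gives no information.

We also do not settle the conjecture on planes mentioned in Section~\ref{intro}. By Theorem~\ref{neo}, it is now equivalent to the following special case.

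\begin{conjecture}
A finite projective plane of order $n$ with a collineation group of type {\normalfont(g)} isomorphic to $\Z_{n-1}\times\Z_{n-1}$ is Desarguesian.
\end{conjecture}

\end{document}
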